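\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Singularity of random symmetric matrices -- a short first moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be chosen uniformly from the symmetric $n\times n$ matrices with entries $\pm1$. Ferber and Jain proved that, for large $n$, it is singular with probability at most $2^{-n^{1/4}\sqrt{\log n}/1000}$. We give a two-page proof of the stronger bound $e^{-\sqrt n/100}$. The proof estimates the expected size of the kernel modulo a large prime $p$, treating a coordinate of a kernel vector and the corresponding Fourier variable as a single point of $\F_p^2$. It needs no rank reduction, no decoupling and no Littlewood--Offord theorem. Its only inputs are Parseval's identity and Bertrand's postulate.
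\end{abstract}

\section{Introduction}

How likely is a random $n\times n$ matrix of signs to be singular? When all the entries are independent, Koml\'os \cite{Kom} showed that the probability tends to zero, Kahn, Koml\'os and Szemer\'edi \cite{KKS} that it is exponentially small, and Tikhomirov \cite{Tik} that it is $(1/2+o(1))^n$.

The symmetric case has proved harder. Let $M_n=(m_{ij})$ be a symmetric $n\times n$ matrix whose entries $m_{ij}$ with $i\le j$ are independent and uniform on $\{\pm1\}$, and write $q_n:=\Pr[\det M_n=0]$. Costello, Tao and Vu \cite{CTV} were the first to show that $q_n\to0$. Nguyen \cite{Ngu} obtained superpolynomial decay, and Vershynin \cite{Ver} a bound $2^{-n^c}$ for some small $c>0$. Ferber and Jain \cite{FJ} then proved that
\begin{equation}\label{eq:FJ}
q_n\le 2^{-n^{1/4}\sqrt{\log n}/1000}
\end{equation}
for all sufficiently large $n$. After improvements in \cite{CMMM,JSS,CJMS1}, Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS2} established an exponential bound. Recent preprints give a second proof of that bound \cite{LYY} and the sharp rate $q_n=(1/2+o(1))^n$ \cite{OAI}.

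The purpose of this note is to give a short, self-contained proof of \eqref{eq:FJ}, in the following stronger form.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
q_n\le e^{-\sqrt n/100}.
\]
\end{theorem}

\begin{remark}
Since $\log n\le\sqrt n$, Theorem~\ref{thm:main} implies \eqref{eq:FJ}. An exponent of order $\sqrt n$ was first reached in \cite{CMMM}, and the later papers cited above go further. Our contribution is the proof.
\end{remark}

\subsection{Outline of the proof and relation to earlier work}

A singular matrix has at least $p$ kernel vectors modulo any prime $p$. So it is enough to show that the expected number of kernel vectors is at most $3$ for a prime $p$ of order $e^{\sqrt n/100}$. Fourier expansion writes this expectation as a sum over pairs $\bv,\bw\in\F_p^n$. We read such a pair as a sequence of $n$ points $x_i=(v_i,w_i)$ in the plane $\F_p^2$. The sequences lying on a coordinate axis give the main term. For every other sequence, we find $O(\log p)$ of its points which confine all the remaining points to a set of total weight at most $5p/6$. This saves a factor of roughly $(5/6)^n$, which pays for the $\exp(O(\log^2p))$ values of the chosen points.

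The first moment and its Fourier expansion are taken from Ferber \cite{Fer}, who builds on \cite{FJLS,Hua}; expansions of this kind are also standard in the study of cokernels \cite{Woo}. Ferber estimates the sum over $\bw$ for each fixed $\bv$. This requires $p$ to be smaller than $\sqrt n$, and gives $q_n\le n^{-1/2+o(1)}$.

The shortest earlier proof of \eqref{eq:FJ} that we know is that of \cite{CJMS1}. Like \cite{FJ,CMMM}, it first uses rank reductions and decoupling, in the form of \cite[Lemma~2.1]{CMMM}, to dispose of the arithmetically unstructured vectors. It then counts the structured ones by an inverse Littlewood--Offord theorem, proved with an iterated greedy algorithm and the Cauchy--Davenport inequality, and treats sparse vectors separately. The proof in \cite{LYY} also uses decoupling, together with a corank theorem for matrices with independent entries.

We borrow several ideas from this line of work. Confining a vector by means of a few of its coordinates, and bounding the confining set by a second moment, both come from \cite{CMMM}. Our Lemma~\ref{lem:select} is a version of the basic greedy step in \cite[Section~2]{CJMS1}. The use of sumsets of level sets goes back to Hal\'asz \cite{Hal}, and the passage from a small sumset to a subgroup is a classical argument of Freiman \cite{Fre}. The new step is to apply these ideas to $\bv$ and $\bw$ together. One estimate, Lemma~\ref{lem:weight}, then covers the sparse, structured and unstructured vectors at once.

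Section~\ref{sec:reduction} carries out the Fourier expansion, Section~\ref{sec:structure} proves the structural theorem for sequences of points, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Notation: }Logarithms are natural, $[n]:=\{1,\dots,n\}$, and $p$ is an odd prime. We write $e_p(t):=\exp(2\pi\sqrt{-1}\,t/p)$ for $t\in\F_p$. For a subset $A$ of an abelian group, $kA$ is the $k$-fold sumset $A+\dots+A$. A \emph{line} is a one-dimensional subspace.

\section{Reduction to a sum over points in the plane}\label{sec:reduction}

Equip $G:=\F_p^2$ with the nondegenerate symmetric bilinear form
\[
\langle (v,w),(v',w')\rangle:=vw'+v'w,
\]
and let $\theta(x,y):=2\pi\langle x,y\rangle/p$, an angle defined modulo $2\pi$. The \emph{axes} of $G$ are the lines $\F_p\times\{0\}$ and $\{0\}\times\F_p$. Call $\bx=(x_1,\dots,x_n)\in G^n$ \emph{axial} if all its points lie on the same axis, and set
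\[
W(\bx):=\prod_{i<j}|\cos\theta(x_i,x_j)|,\qquad Z:=\sum_{\bx\in G^n\text{ not axial}}W(\bx).
\]

\begin{lemma}\label{lem:fourier}
We have $q_n\le(2+p^{-n}Z)/p$.
\end{lemma}

\begin{proof}
Let $K$ be the number of $\bv\in\F_p^n$ with $M_n\bv=0$. If $\det M_n=0$, then $M_n$ is also singular modulo $p$, so $K\ge p$. Hence $q_n\le\E[K]/p$. By orthogonality of characters,
\[
\E[K]=p^{-n}\sum_{\bv,\bw\in\F_p^n}\E\left[e_p(\bw^TM_n\bv)\right].
\]
With $x_i:=(v_i,w_i)$ we have
\[
\bw^TM_n\bv=\sum_{i<j}m_{ij}\langle x_i,x_j\rangle+\sum_i m_{ii}v_iw_i.
\]
By independence, the term indexed by $(\bv,\bw)$ therefore has absolute value at most $W(\bx)$. Finally, $W(\bx)\le1$ and there are fewer than $2p^n$ axial sequences, so $\E[K]\le2+p^{-n}Z$.
\end{proof}

\section{The structural theorem}\label{sec:structure}

\subsection{Statement}

\begin{definition}
Given a finite, possibly empty, sequence $\ba=(a_i)_{i\in S}$ of points of $G$, let
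\begin{align*}
g_{\ba}(y)&:=\prod_{i\in S}|\cos\theta(a_i,y)|, &
z_{\ba}&:=\sum_{y\in G}g_{\ba}(y),\\
d_{\ba}(u)&:=\Big(\frac1{z_{\ba}}\sum_{y\in G}g_{\ba}(y)\sin^2\theta(u,y)\Big)^{1/2}, &
N_{\ba}&:=\{u\in G: d_{\ba}(u)\le 1/16\}.
\end{align*}
\end{definition}

Note that $0\le g_{\ba}\le1$ and $g_{\ba}(0)=1$, so $1\le z_{\ba}\le p^2$. We drop the subscript $\ba$ when it is clear.

\begin{theorem}\label{thm:structure}
If $\bx\in G^n$ is not axial, then there is a set $S\subseteq[n]$ with $|S|\le1024\log p$ such that $\ba:=(x_i)_{i\in S}$ satisfies
\begin{enumerate}
\item[(i)] $x_j\in N_{\ba}$ for every $j\notin S$;
\item[(ii)] $\sum_{u\in N_{\ba}}g_{\ba}(u)\le 5p/6$.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}

We use two trigonometric facts. The first is the inequality
\begin{equation}\label{eq:cos}
|\cos t|\le\tfrac12(1+\cos^2t)=1-\tfrac12\sin^2t.
\end{equation}
The second is that, for a line $H\subset G$ and a point $u\notin H^\perp$,
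\begin{equation}\label{eq:line}
\sum_{h\in H}\sin^2\theta(u,y+h)=\frac p2\qquad\text{for every }y\in G.
\end{equation}
This holds because $\langle u,y+h\rangle$ takes each value in $\F_p$ once as $h$ runs over $H$, and $p$ is odd.

\begin{lemma}\label{lem:select}
For every $\bx\in G^n$ there is a set $S\subseteq[n]$ with $|S|\le1024\log p$ for which (i) holds.
\end{lemma}

\begin{proof}
For $T\subseteq[n]$, let $z(T)$ be the value of $z$ for the sequence $(x_i)_{i\in T}$. Choose $S$ to minimize $z(S)e^{|S|/512}$, and let $\ba:=(x_i)_{i\in S}$. Comparison with the empty set gives $e^{|S|/512}\le p^2$, so $|S|\le1024\log p$. For $j\notin S$, minimality and \eqref{eq:cos} give
\[
1-\frac1{512}\le e^{-1/512}\le\frac{z(S\cup\{j\})}{z(S)}
=\frac1{z_{\ba}}\sum_{y\in G}g_{\ba}(y)|\cos\theta(x_j,y)|\le1-\frac{d_{\ba}(x_j)^2}2.
\]
Thus $d_{\ba}(x_j)\le1/16$.
\end{proof}

\begin{lemma}\label{lem:weight}
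Let $\ba$ be a finite sequence in $G$ with $\sum_{u\in N}g(u)>5p/6$. Then there is an axis which contains $N$ and every $a_i$.
\end{lemma}

\begin{proof}
The hypothesis implies both $|N|>5p/6$ and $z>5p/6$. Also, $0\in N$ and $N=-N$.

\medskip
{\bf Step 1: $4N$ is small. }The number $1-2d(u)^2$ is the real part of $z^{-1}\sum_y g(y)e_p(2\langle u,y\rangle)$. As $u$ runs over $G$, the map $y\mapsto e_p(2\langle u,y\rangle)$ runs over the characters of $G$. So Parseval's identity and $g\le1$ give
\[
\sum_{u\in G}\big(1-2d(u)^2\big)^2\le\frac{p^2}{z^2}\sum_{y\in G}g(y)^2\le\frac{p^2}z<\frac{6p}5.
\]
Since $|\sin(s+t)|\le|\sin s|+|\sin t|$, the triangle inequality in $\ell^2$ shows that $d(u+u')\le d(u)+d(u')$. On $4N$ we therefore have $d\le1/4$, and so $1-2d^2\ge7/8$. It follows that
\[
|4N|<\frac{64}{49}\cdot\frac{6p}5<\frac{5p}3<2|N|.
\]

{\bf Step 2: $H:=2N$ is a line. }If $u\in3N$, then $N$ and $u+N$ are subsets of $4N$, so by Step~1 they intersect. Hence $u\in N-N=H$. This shows that $H+N\subseteq H$, so $H+H\subseteq H$ and $H$ is a subgroup of $G$. As $N\subseteq H\subseteq4N$, its order is strictly between $1$ and $p^2$, and so it is a line.

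\medskip
{\bf Step 3: $H$ is an axis containing every $a_i$. }If some $a_i$ were outside $H^\perp$, then \eqref{eq:cos} and \eqref{eq:line} would give
\[
\sum_{u\in N}g(u)\le\sum_{h\in H}|\cos\theta(a_i,h)|\le\frac{3p}4,
\]
contrary to the hypothesis. So every $a_i$ lies in $H^\perp$, and consequently $g$ is constant on each coset of $H$. Applying \eqref{eq:line} on each coset, we find that $d(u)^2=1/2$ whenever $u\notin H^\perp$. Thus $N\subseteq H^\perp$, and hence $H=2N\subseteq H^\perp$. Both are lines, so $H=H^\perp$. In particular, a generator $(v,w)$ of $H$ satisfies $2vw=0$, which means that $H$ is an axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $S$ from Lemma~\ref{lem:select}, so that (i) holds. If (ii) failed, then by Lemma~\ref{lem:weight} one axis would contain both $N_{\ba}$ and the points $x_i$ with $i\in S$. By (i), it would contain every point of $\bx$, which is not axial.
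\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
By Bertrand's postulate there is a prime $p$ with $3e^{\sqrt n/100}\le p\le6e^{\sqrt n/100}$. Let $m:=\lfloor1024\log p\rfloor$, which is less than $n$ when $n$ is large.

To each non-axial $\bx$ assign a pair $(S,\ba)$ as in Theorem~\ref{thm:structure}. Keeping only the factors of $W(\bx)$ with exactly one index in $S$, we get $W(\bx)\le\prod_{j\notin S}g_{\ba}(x_j)$. By (i) and (ii), the sequences assigned to a given pair $(S,\ba)$ therefore contribute at most
\[
\Big(\sum_{u\in N_{\ba}}g_{\ba}(u)\Big)^{n-|S|}\le\Big(\frac{5p}6\Big)^{n-|S|}
\]
to $Z$. There are at most $(np^2)^s$ pairs with $|S|=s$, so
\[
p^{-n}Z\le\Big(\frac56\Big)^n\sum_{s=0}^m\Big(\frac{6np}5\Big)^s\le\Big(\frac56\Big)^n(2np)^{m+1}.
\]
Now $(m+1)\log(2np)=(0.1024+o(1))n$, whereas $\log(6/5)>0.18$. Hence $p^{-n}Z\le1$ for all sufficiently large $n$, and Lemma~\ref{lem:fourier} gives $q_n\le3/p\le e^{-\sqrt n/100}$.
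\end{proof}

\end{document}
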